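# The Ramsey ideal can be saturated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to a measurable cardinal, it is consistent that κ is Ramsey and the ideal of non-Ramsey subsets of κ is κ⁺-saturated. The same holds for the subtle, almost ineffable, ineffable and $\Pi^1_n$-indescribability ideals, and for every finite level of the Ramsey and ineffability hierarchies of Baumgartner, Feng and Cody. In each case the measurable cardinal is necessary.

## 1. Introduction

Let κ be inaccessible and $S\subseteq\kappa$. An *$S$-list* is a sequence $\langle A_\delta:\delta\in S\rangle$ with $A_\delta\subseteq\delta$. A set $H\subseteq S$ is *homogeneous* for the list if $A_\gamma=A_\delta\cap\gamma$ for all $\gamma<\delta$ in $H$. The set $S$ is *subtle* if every $S$-list has a homogeneous pair inside every club. A function $f:[S]^{<\omega}\to\kappa$ is *regressive* if $f(a)<\max(1,\min a)$ for $a\ne\emptyset$. A set $H\subseteq S$ is homogeneous for $f$ if $f$ is constant on each $[H]^s$.

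For an ideal $I\supseteq[\kappa]^{<\kappa}$, Baumgartner's ineffability operator [2] and Feng's Ramsey operator [7] are defined as follows.

- $S\notin\mathcal I(I)$ iff every $S$-list has a homogeneous set that is not in $I$.
- $S\notin\mathcal R(I)$ iff every regressive function on $[S]^{<\omega}$ has a homogeneous set that is not in $I$.

Put $\Pi^1_{-1}(\kappa)=[\kappa]^{<\kappa}$ and $\Pi^1_0(\kappa)=\mathrm{NS}_\kappa$. For $n\ge1$, let $\Pi^1_n(\kappa)$ be the ideal of sets that are not $\Pi^1_n$-indescribable. Cody [4] determined the inclusions among the ideals $\mathcal R^m(\Pi^1_n(\kappa))$ and their transfinite versions. The Ramsey, almost ineffable and ineffable ideals are $\mathcal R(\Pi^1_{-1}(\kappa))$, $\mathcal I(\Pi^1_{-1}(\kappa))$ and $\mathcal I(\Pi^1_0(\kappa))$ respectively.

A basic question about any canonical ideal $I$ is whether it can be *κ⁺-saturated*, that is, whether $P(\kappa)/I$ can have the κ⁺-chain condition.

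**Previous results.** Baumgartner, Taylor and Wagon [3] showed that $\mathrm{NS}_\kappa$ is not κ⁺-saturated when κ is greatly Mahlo. Gitik and Shelah [8] extended this to all regular $\kappa>\omega_1$. Jech and Woodin [13] showed that the restriction of $\mathrm{NS}_\kappa$ to the regular cardinals can be κ⁺-saturated.

The indescribability, ineffability and Ramsey ideals are nowhere κ-saturated (see [5, §4]). Hellsten [10] proved that $\Pi^1_n(\kappa)$ is not κ⁺-saturated if κ is $\Pi^1_n$-indescribable of order κ⁺. The best positive result is also due to Hellsten [11]: relative to a measurable cardinal of order α, the ideal $\Pi^1_1(\kappa)$ of a weakly compact cardinal of order α can be κ⁺-saturated. To my knowledge, the consistency of saturation was not known for any other ideal in the following theorem.

**Theorem 1.** *Assume GCH and let κ be measurable. Let $I(\kappa)$ denote any one of the following:*

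*(a) $\mathcal R^m(\Pi^1_n(\kappa))$ or $\mathcal I^m(\Pi^1_n(\kappa))$, where $m\ge0$ and $n\ge-1$ are integers with $n+2m\ge1$;*

*(b) the ideal of non-subtle subsets of κ.*

*Then there is a forcing extension in which κ is inaccessible and $I(\kappa)$, computed in the extension, is proper and κ⁺-saturated. Moreover, κ is there the least inaccessible cardinal for which this ideal is proper.*

The theorem concerns the whole ideal, not just its restriction to a positive set. The only ideals excluded by the condition $n+2m\geq 1$ are $[\kappa]^{<\kappa}$ and $\mathrm{NS}_\kappa$, which are provably not κ⁺-saturated. So the saturation problem is settled at all finite levels of these hierarchies. We do not treat the transfinite levels.

**Corollary 2.** *For each ideal in Theorem 1, the following are equiconsistent:*

1. *There is a measurable cardinal.*
2. *For some κ, $I(\kappa)$ is proper and κ⁺-saturated.*
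3. *For some κ, $I(\kappa)$ is proper and precipitous.*

Indeed, a κ-complete κ⁺-saturated ideal is precipitous, and a precipitous ideal gives an inner model with a measurable cardinal [12, Chapter 22].

Jensen and Kunen proved that $\diamondsuit_\kappa$ holds at every subtle cardinal. In contrast, ZFC does not guarantee a ◇-sequence on a Ramsey cardinal that guesses on Ramsey sets. The same is true with "ineffable" or "subtle" in place of "Ramsey".

**Corollary 3.** *In the model of Theorem 1, no list $\langle A_\delta:\delta<\kappa\rangle$ satisfies $\{\delta:A_\delta=A\cap\delta\}\notin I(\kappa)$ for every $A\subseteq\kappa$.*

Otherwise these sets would form an almost disjoint family of $2^\kappa$ positive sets.

**Method.** As in [13] and [11], we derive a saturated ideal from a generic elementary embedding and force each of its members into $I(\kappa)$. The difficulty is to do this while keeping every other set out of $I(\kappa)$.

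We use a forcing with black and white coordinates. A black coordinate puts a prescribed set into the ideal. Its white counterpart looks the same up to a controlled quantifier depth. We obtain homogeneous sets by copying black coordinates to white ones while extending a master condition. The alternation of colours is inspired by Hauser [9], and Lemma 3.1 is a sealing argument of the kind familiar from Kunen [14].

We use two known facts.

**(F1)** ([7, Theorem 2.3], [4, Proposition 2.8].) Suppose $S\notin\mathcal R(I)$, and suppose a set $A_{\vec\delta}\subseteq\delta_1$ is given for each increasing tuple $\vec\delta=(\delta_1,\dots,\delta_s)$ from $S$. Then there is $H\subseteq S$ with $H\notin I$ such that $A_{\vec\gamma}=A_{\vec\delta}\cap\gamma_1$ whenever $\vec\gamma,\vec\delta$ are increasing tuples from $H$ of equal length with $\gamma_1\le\delta_1$.

**(F2)** ([1, 2, 7].) The ideals in Theorem 1 are normal, though possibly improper. They contain all nonstationary sets and the set of non-inaccessible ordinals.

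## 2. The forcing

Through Section 7, fix $O\in\{\mathcal I,\mathcal R\}$, integers $m,n$ as in Theorem 1(a), and an inaccessible κ. Put
$$N=n+2m,\qquad K=\{n,n+2,\dots,N\},\qquad I_n=\Pi^1_n(\kappa),\qquad I_{k+2}=O(I_k).$$
The ideals $I_k$ are always computed in the model under discussion. Let $\ell=2$ if $O=\mathcal I$, and $\ell=\omega$ if $O=\mathcal R$. A set is *small* if it has size at most κ.

The Ramsey ideal is the case $n=-1$, $N=1$, $\ell=\omega$, which the reader may wish to follow first.

### Strings

A *string* is a function $t$ on an ordinal $\mathrm{lh}(t)\le\kappa$ with $t(\xi)\in V_{\xi+\omega}$ for all ξ. Thus $t|\delta=t\cap V_\delta$ for limit $\delta\le\mathrm{lh}(t)$.

A string is *live* if its length is a nonzero limit ordinal and $t(\xi)\neq\emptyset$ for cofinally many ξ. To *pad* a string is to extend it with values ∅. If a string of successor length is padded, none of its new initial segments is live.

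For strings with $\mathrm{lh}(t)\le\mathrm{lh}(s)$, write $t\lhd s$ if $t|\delta\in s(\delta)$ whenever $\delta<\mathrm{lh}(t)$, $\mathrm{cf}(\delta)=\omega$ and $t|\delta$ is live.

For a string $s$ of inaccessible length δ, let $\Phi_0(s)$ be true, and let $\Phi_{i+1}(s)$ say:

> No live string $t\lhd s$ of length δ satisfies $\Phi_i(t)$.

Then $\Phi_i(s)$ is a $\Pi^1_i$ statement over $(V_\delta,\in,s)$, uniformly in δ.

Let $X$ be a set of ordinals. By recursion on length, call $t$ *$(s,X)$-legal* if $t\lhd s$ and, for every inaccessible $\delta\in X\cap\mathrm{lh}(t)$ with $t|\delta$ live, $t(\delta)$ is a live $(s,X)$-legal string of length δ. Legality depends only on $s$ and $X$ below $\mathrm{lh}(t)$. It is preserved by shrinking $X$ and by increasing unions of strings.

### Coordinates

Each coordinate is a *node* or a *thread*, with the following data.

- A node has a *colour*, black or white, and a *rank* in $\{0,\dots,n\}\cup\{n+2,n+4,\dots,N\}$. Nodes of rank greater than $n$ are *roots*. Nodes of rank $N$ are *top nodes*.
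- A thread has a *level* in ω and a *parent*, which is a root. We also call this parent the root of the thread.
- A *chain* is a sequence $\vec x=\langle x_i:i<\ell\rangle$ of threads with the same root, repetitions allowed. Chains are not coordinates. The rank of a chain is one less than the rank of its root. If $\ell=2$, a chain is black when $x_1$ has positive level. If $\ell=\omega$, it is black when its levels are unbounded. Otherwise it is white.
- A non-top node of rank $i$ has a parent of rank $i+1$. This parent is a node if $i<n$, and a chain otherwise.
- A top node $z$ has no parent. Instead it comes with a small closed set $\mathrm{mem}(z)$ of coordinates and a $\mathrm{mem}(z)$-name $\dot X_z$ for a subset of κ.

For any other coordinate $x$, the *memory* $\mathrm{mem}(x)$ is the least closed set containing the parent of $x$ (all of its terms, if the parent is a chain). A set is *closed* if it includes the memory of each of its members.

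For closed $D$ we define a poset $\mathbb P_D$ below. A *$D$-name* is a subset of $V_\kappa\times\mathbb P_D$, read as a name for a subset of $V_\kappa$.

We impose three rules.

**(A1)** Nodes of rank 0 are black.

**(A2)** The parent of a black non-top node is white.

**(A3)** Threads of a black root have level 0.

So all chains of a black root are white. Any chain with strictly increasing levels is black. Chains of rank 0 exist only when $n=-1$.

Formally, a coordinate is a pair consisting of data obeying these rules and an arbitrary index below κ⁺. We generate coordinates in κ⁺ stages, taking at each stage all those whose data refer only to earlier coordinates. This is legitimate because the definition of $\mathbb P_D$ uses only the data of members of $D$.

Let Λ be the set of all coordinates. Then Λ is a subset of $H(\kappa^+)$ determined by $H(\kappa^+)$, and the memory relation is well-founded. Every permitted choice of data is realized by κ⁺ coordinates.

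### Conditions

A *precondition* $p$ consists of a successor ordinal $\gamma_p<\kappa$, called its *height*, and strings $p_x$ of length $\gamma_p$ for $x\in\operatorname{dom}p$. Here $\operatorname{dom}p\subseteq\Lambda$ has size less than κ and is closed under parents, including the terms of parent chains.

A chain $\vec x$ in $\operatorname{dom}p$ is *locked at* $\delta<\gamma_p$ if δ is inaccessible, every $p_{x_i}|\delta$ is live, and
$$p_{x_i}(\delta)=p_{x_{i+1}}|\delta\qquad\text{whenever }i+1<\ell.$$

Put $q\le p$ if $\gamma_q\ge\gamma_p$, $\operatorname{dom}q\supseteq\operatorname{dom}p$, $q_x\supseteq p_x$ for $x\in\operatorname{dom}p$, and

> no white chain of rank 0 in $\operatorname{dom}p$ is locked in $q$ at any $\delta\in[\gamma_p,\gamma_q)$.

This relation is transitive. For closed $D$, let $p|D$ be the restriction of $p$ to the coordinates in $D$, with the same height.

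For a node $z\in\operatorname{dom}p$ of rank at least $n$, define $X^p_z\subseteq\gamma_p$ as follows. If $z$ is not top, $X^p_z$ is the set of points at which its parent chain is locked. If $z$ is top, then
$$X_z^p=\{\delta<\gamma_p:\text{some }r\in\mathbb P_{\mathrm{mem}(z)}\text{ with }r\le p|\mathrm{mem}(z)\text{ forces }\delta\in\dot X_z\}.$$

A precondition $p$ is a *condition* if the following requirements hold at every pair $(x,\delta)$ such that $x\in\operatorname{dom}p$, $\delta<\gamma_p$ and $p_x|\delta$ is live.

**(R1)** If $\mathrm{cf}(\delta)=\omega$ and the parent of $x$ is a node $z$, then $p_x|\delta\in p_z(\delta)$.

**(R2)** If $x$ is a node of rank $n$ and $\delta\in X_x^p$ is inaccessible, then $\neg\Phi_n(p_x|\delta)$.

**(R3)** If $x$ is a thread with root $z$ and $\delta\in X_z^p$ is inaccessible, then $p_x(\delta)$ is a live $(p_z,X_z^p)$-legal string of length δ.

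Let $\mathbb P_D$ be the set of conditions with domain contained in $D$, and let $\mathbb P=\mathbb P_\Lambda$. The requirements at $x$ involve only $x$ and its memory. They are also monotone:

**(M)** If $q\le p$ are preconditions, then $X_z^q\cap\gamma_p\subseteq X_z^p$. Hence, for $x\in\operatorname{dom}p$ and $\delta<\gamma_p$, if $p$ meets the requirements at $(x,\delta)$, then so does $q$.

**Lemma 2.1.** *Let $D$ be closed.*

*(a) If $c\subseteq D$ is closed, $p\in\mathbb P_D$, and $q\le p|c$ is in $\mathbb P_c$, then $p$ and $q$ are compatible. So $\mathbb P_c$ is a regular suborder of $\mathbb P_D$.*

*(b) A descending sequence in $\mathbb P_D$ of limit length less than κ has a lower bound, provided the cofinality of its length is ω or is less than the height of its first term.*

*(c) $\mathbb P_D$ has the κ⁺-chain condition and adds no sequences of ordinals of length less than κ.*

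*Proof.* (a) Add to $q$ the strings $p_x$ for $x\notin c$, padded to height $\gamma_q$. A chain containing a padded coordinate is not locked at any new point. So the result is a precondition below both $p$ and $q$. Each requirement follows from (M) or is vacuous.

(b) Take the coordinatewise union $p$. If the heights are eventually constant, $p$ is a condition by (M). Otherwise their supremum δ is not inaccessible. In that case set $p_x(\delta)=\emptyset$ for threads $x$, and for nodes $z$ set
$$p_z(\delta)=\{p_x|\delta:x\in\operatorname{dom}p\text{ has parent }z\}.$$
The requirements hold below δ by (M), and at δ by construction. We call the resulting condition the *canonical lower bound*.

(c) For infinite $\lambda<\kappa$, the conditions of height greater than λ are dense, by padding. They form a $\lambda^+$-closed set by (b). Among any κ⁺ conditions, the Δ-system lemma gives two of equal height that agree on their common domain. Their union is a common extension, by (M). ∎

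Consequently every $\mathbb P_D$-name for a subset of $V_\kappa$ is equivalent to a $c$-name for some small closed $c\subseteq D$.

We can add to a condition countably many coordinates and their ancestors, using strings with constant value ∅. We can also pad a condition, and append a 0 or a 1 to each of its strings. Thus a $\mathbb P_D$-generic filter gives pairwise distinct live strings $b_x$ of length κ, for $x\in D$.

For a node $z\in D$ of rank at least $n$, define its *target* $X_z$ in the extension as follows. If $z$ is top, $X_z$ is the value of $\dot X_z$. Otherwise $X_z$ is the set of points at which the parent chain of $z$ is locked by the generic strings. For $p$ in the generic filter with $z\in\operatorname{dom}p$, we have $X_z\cap\gamma_p\subseteq X_z^p$. Therefore:

**(G1)** If the parent of $x$ is a node $z$, then $b_x\lhd b_z$.

**(G2)** If $z$ has rank $n$, $\delta\in X_z$ is inaccessible and $b_z|\delta$ is live, then $\neg\Phi_n(b_z|\delta)$.

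**(G3)** If $x$ is a thread with root $z$, then $b_x$ is $(b_z,X_z)$-legal.

**(G4)** A white chain of rank 0 is locked at only boundedly many points.

## 3. Black nodes put their targets into the ideals

**Lemma 3.1.** *Let $D$ be closed and let $z\in D$ be a node. In a $\mathbb P_D$-extension, the live strings $t\lhd b_z$ of length κ are exactly the $b_x$ such that $x\in D$ has parent $z$.*

*Proof.* One inclusion is (G1). Suppose that $p^0$, with $z\in\operatorname{dom}p^0$, forces $\dot t$ to be a counterexample to the other. Choose $p^0\ge p^1\ge\cdots$ with strictly increasing heights $\gamma_i$ such that $p^{i+1}$ decides $\dot t|\gamma_i$ and forces the following:

- $\dot t$ has a nonempty value in $[\gamma_i,\gamma_{i+1})$;
- $\dot t|\gamma_{i+1}\ne b_x|\gamma_{i+1}$ for every $x\in\operatorname{dom}p^i$ with parent $z$.

Let $\delta=\sup_i\gamma_i$. The canonical lower bound forces that $\dot t|\delta$ is live and not in $b_z(\delta)$. This contradicts $\dot t\lhd b_z$. ∎

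Call a closed set $D$ *rich* if it contains every coordinate whose memory is contained in $D$, except possibly black top nodes. In particular Λ is rich.

**Lemma 3.2.** *Let $D$ be rich and let $z\in D$ be a node of rank $k$. The following hold in every $\mathbb P_D$-extension.*

*(a) If $k\le n$, then $\Phi_k(b_z)$ holds iff $z$ is black.*

*(b) If $k\ge n$ and $z$ is black, then $X_z\in I_k$.*

*Proof.* (a) For $k=0$ use (A1). For $k>0$, richness and (A2) show that $z$ is black iff it is not the parent of any black node in $D$. Now use Lemma 3.1 and induction.

(b) We use induction on $k$. If $k=n=0$, then $z$ is not top, so $X_z$ consists of inaccessibles. By (G2), $X_z$ misses the club of δ for which $b_z|\delta$ is live.

If $k=n\ge1$, consider the $\Pi^1_n$ statement that κ is inaccessible, $b_z$ is live, and $\Phi_n(b_z)$ holds. It is true by (a). By (G2) it reflects to no point of $X_z$.

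Now let $k>n$ and suppose $X_z\notin O(I_{k-2})$. Choose a thread $x_0\in D$ of $z$. By (F2), the set
$$S=\{\delta\in X_z:\delta\text{ is inaccessible and }b_{x_0}|\delta\text{ is live}\}$$
is not in $O(I_{k-2})$.

Put $t_\emptyset=b_{x_0}$. For increasing tuples from $S$ of length $s$, where $1\le s<\ell$, define
$$t_{\delta_1\dots\delta_s}=t_{\delta_2\dots\delta_s}(\delta_1)$$
if the right side is a string of length $\delta_1$. Otherwise use the constant-∅ string of that length. Code these strings as sets of ordinals, using a bijection $V_\kappa\to\kappa$ that maps $V_\delta$ onto δ for every inaccessible δ.

By (F1), or by the definition of $\mathcal I$, there is a homogeneous $H\subseteq S$ with $H\notin I_{k-2}$. In particular $H$ is unbounded. Let $t^0=b_{x_0}$. For $1\le s<\ell$, let $t^s$ be the union of the strings $t_{\vec\delta}$ for $\vec\delta\in[H]^s$. Each $t^s$ is a string of length κ.

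We claim that $t^s$ is $(b_z,X_z)$-legal and that $t^s|\delta$ is live for every $\delta\in H$. This holds for $s=0$ by (G3). Assume it for $s$, where $s+1<\ell$, and take $\delta<\delta_1<\dots<\delta_s$ in $H$. By legality, $t^s(\delta)$ is a live legal string of length δ. Hence
$$t^s(\delta)=t_{\delta_1\dots\delta_s}(\delta)=t_{\delta\delta_1\dots\delta_s}=t^{s+1}|\delta .$$
This proves the claim for $s+1$.

By Lemma 3.1, each $t^s$ is $b_{x_s}$ for a thread $x_s\in D$ of $z$. The chain $\vec x$ lies in the ground model, and it is white because $z$ is black. By the claim and the last display, it is locked at every point of $H$.

If $k=1$, this contradicts (G4). If $k\ge2$, richness gives a black node in $D$ of rank $k-2$ with parent $\vec x$. Its target includes $H$, so $H\in I_{k-2}$ by induction. This is again a contradiction. ∎

## 4. Copying coordinates

An injection between sets of coordinates acts on preconditions and names by relabelling. For closed $c$, an *embedding* $e:c\to\Lambda$ is an injection such that:

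- $e$ preserves being a node or a thread, ranks, and parents;
- for top nodes $z$, $\mathrm{mem}(e(z))=e[\mathrm{mem}(z)]$ and $\dot X_{e(z)}=e\dot X_z$;
- $e$ preserves the colours of chains of rank 0.

Other colours, and levels, may change. The requirements (R1)–(R3) mention neither colours nor levels, and the order mentions only the colours of chains of rank 0. By induction on memory, $e[c]$ is closed and $e$ induces an isomorphism $\mathbb P_c\cong\mathbb P_{e[c]}$.

We shall repeatedly extend an embedding $e:c\to D$, where $D$ is rich, to a small closed set $c'\supseteq c$. List $c'\setminus c$ so that each coordinate comes after its memory. Send each coordinate to an unused coordinate having the transported data and a colour or level that we prescribe.

This works provided the prescription obeys (A1)–(A3), preserves the colours of chains of rank 0, and calls for no new black top node. The new images can be chosen outside any given small set.

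**Lemma 4.1.** *Suppose $0\le i\le n$, the sets $D,D'$ are rich, and $c\subseteq D$ is small and closed. Let $e:c\to D'$ be an embedding that preserves the colours of nodes of rank at most $i$. Then for every $\Pi^1_i$ formula φ, finite tuple $\dot A$ of $c$-names, and $p\in\mathbb P_c$,*
$$p\Vdash_{\mathbb P_D}V_\kappa\models\varphi(\dot A)\quad\iff\quad e(p)\Vdash_{\mathbb P_{D'}}V_\kappa\models\varphi(e\dot A).$$

*Proof.* The case $i=0$ follows from absoluteness. Let $i\ge1$, and write φ as $\forall Y\neg\psi$ with $\psi\in\Pi^1_{i-1}$.

Suppose the right side fails. Then there are a small closed set $a$ with $e[c]\subseteq a\subseteq D'$, a condition $r\le e(p)$ in $\mathbb P_a$, and an $a$-name $\dot Y$ such that $r$ forces $\psi(e\dot A,\dot Y)$ in $\mathbb P_{D'}$.

Extend $e^{-1}$ to $d:a\to D$ as follows. New nodes of rank at least $i$ get white images. Other new nodes keep their colours. New threads get images of level 0.

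Rules (A1) and (A3) are clear. A new black image comes from a black node of rank less than $i$. The parent of that node is a white node of rank at most $i$, so it has a white image. Thus (A2) holds.

The embedding $d$ preserves the colours of nodes of rank at most $i-1$. By induction, the condition $d(r)\le p$ forces $\psi(\dot A,d\dot Y)$, so the left side fails. The converse is symmetric. ∎

## 5. Master conditions

In Sections 5–7 we assume the following hypothesis, which is arranged in Section 9.

> **(∗)** $2^\kappa=\kappa^+$, and in every $\mathbb P$-generic extension $V[h]$ there is an elementary embedding $j:V\to M$ with critical point κ, where $M$ is transitive and closed under κ-sequences in $V[h]$.

Fix names for $j$ and $M$. Only their restrictions to a sufficiently large set will be used. The strings $b_x$ and targets $X_z$ now refer to $h$. For $q\in j(\mathbb P_c)$, "$q\Vdash$" refers to forcing over $M$. The models $M$ and $V[h]$ have the same $V_{\kappa+1}$, and $j(\mathbb P_c)$ adds no κ-sequences over $M$.

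A *pattern* is a triple $(c,e,\pi)\in V$ with the following properties.

- The set $c$ is small and closed.
- The map $e:c\to\Lambda$ is an injection preserving being a node or a thread, ranks, and parents. It sends white chains of rank 0 to white chains.
- The map π is a partial function on the threads in $c$, and $\pi(x)$ is a thread with the same root as $e(x)$.
- No white chain of rank 0 in $c$ is π-locked.

Here a chain $\vec x$ in $c$ is *π-locked* if $\pi(x_i)=e(x_{i+1})$ whenever $i+1<\ell$. A pattern $(c',e',\pi')$ *extends* $(c,e,\pi)$ if $c\subseteq c'$, $e'|c=e$ and $\pi'|c=\pi$.

In $V[h]$, the pattern assigns to each $x\in c$ a string $\mu_x$ of length $\kappa+1$:
$$\mu_x|\kappa=b_{e(x)},\qquad \mu_x(\kappa)=\begin{cases}b_{\pi(x)}&\text{if }x\in\operatorname{dom}\pi,\\ \emptyset&\text{otherwise.}\end{cases}$$

A condition $q\in j(\mathbb P_c)$ of height greater than κ *follows* the pattern if:

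- $j(x)\in\operatorname{dom}q$ and $q_{j(x)}\supseteq\mu_x$ for all $x\in c$;
- for no white chain $\vec x$ of rank 0 in $c$ is $j(\vec x)$ locked in $q$ at a point $\delta\ge\kappa$.

Every extension of such a $q$ in $j(\mathbb P_c)$ also follows the pattern. For any chain $\vec x$ in $c$, the chain $j(\vec x)$ is locked in $q$ at κ iff $\vec x$ is π-locked. Also,
$$q\le j(p)\qquad\text{whenever }p\in\mathbb P_c\text{ and }e(p)\in h.\tag{1}$$

To see (1), note that $j(p)$ has domain $j[\operatorname{dom}p]$ and the same strings as $p$. Its chains are of the form $j(\vec x)$. If $\vec x$ is white of rank 0, then $e(\vec x)$ is white, so $e(p)\in h$ prevents locking in $[\gamma_p,\kappa)$. Locking at points $\delta\ge\kappa$ is excluded by the definition of following.

If $e$ is an embedding, the conditions $p$ in (1) form a $\mathbb P_c$-generic filter. In that case
$$q\Vdash j(\dot A)\cap V_\kappa=(e\dot A)^h\qquad\text{for every $c$-name }\dot A.\tag{2}$$

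Suppose $q$ follows $(c,e,\pi)$, and $(c',e',\pi')$ extends this pattern. Call a node $z\in c'$ of rank at least $n$ *safe* if one of the following holds:

- $z$ is not top, and its parent chain is not $\pi'$-locked;
- $z$ is top, $\mathrm{mem}(z)\subseteq c$, and $q\Vdash\kappa\notin j(\dot X_z)$.

**Lemma 5.1.** *In this situation, suppose that $e'$ is an embedding and that the following nodes are safe:*

*(i) every node $z\in c'\setminus c$ of rank $n$ for which $e'(z)$ is black;*

*(ii) the root of every thread in $c'\setminus c$ at which $\pi'$ is undefined.*

*For each $x\in c'\setminus c$, add to $q$ the coordinate $j(x)$ with the string $\mu_x$ padded to height $\gamma_q$. The result $q'$ is a condition in $j(\mathbb P_{c'})$ that extends $q$ and follows $(c',e',\pi')$.*

*Proof.* By the closure of $M$, $q'$ is a precondition in $M$, and $q'\le q$. No white chain of rank 0 in $j[c']$ is locked at κ, by the definition of a pattern. A chain containing a new coordinate is not locked above κ, because of the padding. So $q'$ satisfies the two clauses in the definition of following, and (1) holds for $q'$ as a precondition.

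It remains to check the requirements at $(j(x),\delta)$ for $x\in c'\setminus c$. For $\delta<\kappa$ they follow from (1) and (M). For $\delta>\kappa$ they are vacuous.

Let $\delta=\kappa$. Note that $\kappa\notin X^{q'}_{j(z)}$ whenever $z$ is safe. Requirement (R1) does not apply. If (R2) applies, then $x$ is not safe, so $e'(x)$ is white. By Lemma 3.2(a), $\Phi_n(b_{e'(x)})$ fails in $V[h]$, and hence in $M$.

If (R3) applies, then the root $z$ of $x$ is not safe, so $\pi'(x)$ is defined. By (G3), $b_{\pi'(x)}$ is live and $(b_{e'(z)},X_{e'(z)})$-legal. So it suffices to show that
$$X^{q'}_{j(z)}\cap\kappa\subseteq X_{e'(z)}.$$
This is immediate if $z$ is not top. Suppose $z$ is top and $\beta\in\kappa\setminus X_{e'(z)}$. By genericity there is $p\in\mathbb P_{c'}$ with $e'(p)\in h$, $z\in\operatorname{dom}p$ and $\beta\in\gamma_p\setminus X^p_z$. Now (1) and (M) give $\beta\notin X^{q'}_{j(z)}$. ∎

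**Lemma 5.2.** *Let $\xi<\kappa^+$ be a limit ordinal, and let $\langle(c_\eta,e_\eta,\pi_\eta):\eta\le\xi\rangle$ be a continuous increasing sequence of patterns. Let $\langle q^\eta:\eta<\xi\rangle$ be descending, with $q^\eta$ following the η-th pattern. Suppose that for $x\in c_{\eta+1}\setminus c_\eta$, the string $q^{\eta+1}_{j(x)}$ has value ∅ throughout $(\kappa,\gamma_{q^\eta})$. Then the canonical lower bound $q$ follows $(c_\xi,e_\xi,\pi_\xi)$.*

*Proof.* The sequence belongs to $M$ and its length has cofinality at most κ, so $q$ exists. The only point to check is that no white chain $\vec x$ of rank 0 in $c_\xi$ has $j(\vec x)$ locked at an inaccessible $\delta>\kappa$.

This is clear if $\vec x$ lies in some $c_\eta$ with $\eta<\xi$. Otherwise $\vec x$ meets $c_{\eta+1}\setminus c_\eta$ for cofinally many $\eta<\xi$. Since δ is inaccessible in $M$, it is not the point added by the canonical lower bound. So $\delta<\gamma_{q^\eta}$ for one such η. The corresponding term of $j(\vec x)$ has a string whose restriction to δ is not live. ∎

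By the maximal principle, both lemmas can be applied to $\mathbb P$-names for conditions.

## 6. A criterion for positivity

Fix a rich set $B$. Let $k\in K$ with $k\ge0$. A *$k$-certificate* consists of a pattern $(c,e,\pi)$, where $c\subseteq B$ and $e$ is an embedding, together with a $\mathbb P$-name $\dot q$ for a condition following the pattern. We require the following.

**(C1)** The map $e$ preserves the colours of nodes of rank at most $k$, and the levels of threads whose roots have rank at most $k$.

**(C2)** Let $x\in c$ be a thread whose root has rank at most $k$. Then $\pi(x)$ is defined iff the root is white, and in that case $\pi(x)$ has greater level than $x$.

**(C3)** If $\vec x$ is a white chain of rank $k+1$ in $c$, then $e(\vec x)$ is white and $\vec x$ is not π-locked.

**(C4)** If $k=N$, then for each black top node $z\in c$, $\mathbb P$ forces that $\dot q\Vdash\kappa\notin j(\dot X_z)$.

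By (C1) and (C2), levels strictly increase along any π-locked chain of rank less than $k$. Together with (C3), this gives:
$$\text{no white chain of rank at most $k+1$ in $c$ is π-locked.}\tag{3}$$

We call $c$ the *domain* of the certificate. Let $p\in\mathbb P_c$ and let $\dot Y$ be a $c$-name for a subset of κ. The certificate is a certificate *for* $(p,\dot Y)$ if some $r\le e(p)$ in $\mathbb P$ forces that $\dot q\Vdash\kappa\in j(\dot Y)$.

**Lemma 6.1.** *Let $k<N$. A $k$-certificate for $(p,\dot Y)$ with domain $c$ extends to one with domain $c'$, for every small closed $c'$ with $c\subseteq c'\subseteq B$.*

*Proof.* Extend $e$ to $c'$, choosing all new images outside $\operatorname{ran}\pi$. Preserve colours and levels where (C1) requires it. Give all other new nodes white images, and all other new threads images of level 0.

A white chain $\vec x$ of rank $k+1$ still has a white image. If $\ell=2$, either $x_1$ is new or $(x_1,x_1)$ is a white chain in $c$. In both cases $e(x_1)$ has level 0. If $\ell=\omega$, the old terms of $\vec x$, if there are any, can be listed as a white chain in $c$. Their images therefore have bounded levels, and the images of the new terms have level 0.

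So all white nodes and chains of rank at most $k+1$ have white images. This gives (A2). The remaining conditions for extending $e$ are immediate.

Let $x$ be a new thread. Leave $\pi(x)$ undefined if the root of $x$ is black of rank at most $k$. Otherwise choose $\pi(x)$ outside $e[c']$, with a greater level than $x$ when (C2) requires it.

If now $\pi(x)=e(y)$, then $x$ is old by the choice of the new values of π. Then $y$ is also old, by the choice of the new values of $e$. So there are no new π-locked chains, and (C1)–(C3) hold.

The nodes listed in Lemma 5.1 are black of rank at most $k<N$. They are safe by (A2) and (3). That lemma gives the required extension of $\dot q$. ∎

The next lemma is the main step of the proof.

**Lemma 6.2.** *Let $k>n$, and suppose $(p,\dot Y)$ has a $k$-certificate with domain $c$. Let $\dot f$ be a $c$-name for a κ-list if $O=\mathcal I$, or for a regressive function on $[\kappa]^{<\omega}$ if $O=\mathcal R$. Then there is a $B$-name $\dot H$ for a subset of $\dot Y$ homogeneous for $\dot f$ such that:*

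*(a) if $k\ge2$, then $(p,\dot H)$ has a $(k-2)$-certificate;*

*(b) if $k=1$, then $p$ does not force in $\mathbb P_B$ that $\dot H$ is bounded.*

*Proof.* Write the certificate as $(c_0,e_0,\pi_0,\dot q^0)$, with witness $r\le e_0(p)$, and put $\dot F_0=\dot f$. We construct increasing patterns $(c_i,e_i,\pi_i)$, with $c_i\subseteq B$ and $e_i$ an embedding. We also construct names $\dot q^i$ for descending conditions following these patterns, and $c_i$-names $\dot F_i$.

If $O=\mathcal R$, we perform the step below for every $i<\omega$. If $O=\mathcal I$, we perform it only for $i=0$.

*Deciding the values at κ.* Choose a name for an extension $\bar q^{\,i}\le q^i$ in $j(\mathbb P_{c_i})$ that decides the following object $E_i$.

- If $O=\mathcal R$, then $E_i$ is the function $a\mapsto j(\dot F_i)(a\cup\{\kappa\})$ on $[\kappa]^{<\omega}$. It is again a regressive function into κ.
- If $O=\mathcal I$, then $E_0$ is the set $j(\dot F_0)(\kappa)\subseteq\kappa$.

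In either case $E_i$ is a subset of $V_\kappa$ in $V[h]$. By the chain condition, there is in $V$ a small closed set $a_i\supseteq e_i[c_i]\cup\operatorname{dom}r$ and an $a_i$-name $\dot E_i$ for it.

*Copying back into $B$.* We extend $e_i^{-1}$ to an embedding of $a_i$ into $B$. Its range will be $c_{i+1}$ and its inverse will be $e_{i+1}$.

Copies of new nodes of rank at least $k$ are white. Copies of other new nodes keep their colours. Call a root $z\in c_{i+1}$ *switched* if it has rank $k$, it is white, and $e_{i+1}(z)$ is black. No root in $c_0$ is switched. Give the copy of a new thread

- level $i$, if the root of the copy is switched;
- level 0, if its root has rank greater than $k$;
- the original level, otherwise.

Unswitched roots of rank at most $k$ keep their colours, so (A3) holds. The threads in $c_{i+1}$ of a switched root have levels at most $i$, and $i=0$ when $\ell=2$. Their chains are therefore white, as are the original chains.

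Thus the copying preserves the colours of all nodes and chains of rank less than $k$. This gives (A1), (A2) and the preservation of colours of chains of rank 0. No black top node is called for. So the extension exists. Put $\dot F_{i+1}=e_{i+1}^{-1}\dot E_i$.

*Extending π.* Let $x\in c_{i+1}\setminus c_i$ be a thread with root $z$. If $z$ is black of rank at most $k$, leave $\pi_{i+1}(x)$ undefined. Otherwise let $\pi_{i+1}(x)$ be a thread of $e_{i+1}(z)$ outside $a_i$. When $e_{i+1}(z)$ is white, choose this thread to have greater level than $e_{i+1}(x)$.

The following holds at every stage, and also for the union of all stages:
$$\text{no white chain of rank less than $k$ is π-locked.}\tag{4}$$

For unswitched roots, this follows as (3) did, since levels are preserved and π raises them. Now let $x$ be a thread of a switched root, and let $i$ be its level. Then $x$ was added in step $i$, so $\pi(x)\notin a_i=e_{i+1}[c_{i+1}]$. If $\pi(x)=e(y)$, then $y$ was added in a later step and has greater level. So levels strictly increase along every π-locked chain of rank less than $k$, which proves (4).

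*Extending the condition.* We apply Lemma 5.1 to $\bar q^{\,i}$. The nodes listed there are black of rank at most $k$. Those of rank less than $k$ are safe by (A2) and (4). Those of rank $k$ lie in $c_0$, since new nodes of rank $k$ are white. They are safe by (A2) and (C3), or by (C4). Let $\dot q^{i+1}$ name the resulting condition. This completes the step. By (2),
$$q^{i+1}\Vdash j(\dot F_{i+1})\cap V_\kappa=E_i.\tag{5}$$

*The homogeneous set.* Let $(c^*,e^*,\pi^*)$ be the union of the patterns constructed. The map $e^*$ sends white chains of rank less than $k$ to white chains: either it preserves their levels, or the image of their root is black. By this and (4), the union is a pattern.

Let $\dot q^*$ be $\dot q^1$ if $O=\mathcal I$. If $O=\mathcal R$, let it name the canonical lower bound of the $q^i$. Using Lemma 5.2 in the second case, $\dot q^*$ is forced to follow the union pattern.

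If $O=\mathcal I$, let $\dot H$ be a $c^*$-name for $\{\delta\in Y:F_0(\delta)=F_1\cap\delta\}$. If $O=\mathcal R$, let it be a $c^*$-name for
$$\{\delta\in Y:F_i(a\cup\{\delta\})=F_{i+1}(a)\text{ for all }i<\omega\text{ and }a\in[\delta]^{<\omega}\}.$$
Both sets are homogeneous. In the second case, $F_0$ has constant value $F_s(\emptyset)$ on $[H]^s$. By (5) and the definition of the $E_i$,
$$r\text{ forces that }\dot q^*\Vdash\kappa\in j(\dot H).\tag{6}$$

*Proof of (a).* Let $k\ge2$. The root of a chain of rank 0 is then unswitched, so $e^*$ preserves the colours of such chains and is an embedding. Clauses (C1) and (C2) for $k-2$ hold by construction. Clause (C3) for $k-2$ concerns chains of rank $k-1$, and has just been verified. Clause (C4) is vacuous. By (6), we have a $(k-2)$-certificate for $(p,\dot H)$.

*Proof of (b).* Let $k=1$. Now $e^*$ need not be an embedding, since it may send a black chain of rank 0 to a white one. However, it still sends conditions to conditions, because each requirement involves coordinates from a single $c_i$.

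Suppose $p$ forces that $\dot H$ is bounded. We have $e_1^{-1}(r)\le p$. So there are $\sigma\le e_1^{-1}(r)$ in $\mathbb P_{c^*}$ and $\gamma<\kappa$ such that $\sigma\Vdash\dot H\subseteq\gamma$. Then $e^*(\sigma)$ is a condition, and
$$e^*(\sigma)\le e^*(\sigma)|a_0=e_1(\sigma|c_1)\le r.$$

Take a generic $h$ containing $e^*(\sigma)$. By (1), which holds for all patterns, $q^*\le j(\sigma)$. Hence $q^*\Vdash j(\dot H)\subseteq\gamma$. This contradicts (6). ∎

**Proposition 6.3.** *Let $k\in K$ with $k\ge0$, and suppose $p\Vdash_{\mathbb P_B}\dot Y\in I_k$. Then there is a small closed $d\subseteq B$ such that $(p,\dot Y)$ has no $k$-certificate whose domain includes $d$. If $k<N$, it has no $k$-certificate at all.*

*Proof.* The second assertion follows from the first by Lemma 6.1. We prove the first by induction on $k$.

Suppose $k=n=0$. Choose $d$ and a $d$-name $\dot C$ that $p$ forces to be a club disjoint from $\dot Y$. Given a certificate whose domain includes $d$, take $h$ containing its witness $r$. By (1) and (2), $q$ forces that $j(\dot C)$ is a club disjoint from $j(\dot Y)$ and unbounded in κ. It therefore forces $\kappa\notin j(\dot Y)$, a contradiction.

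Suppose $k=n\ge1$. Choose a maximal antichain below $p$ such that each member $p'$ forces, for a specific $\Pi^1_n$ formula φ and name $\dot A$, that $\varphi(\dot A)$ holds in $V_\kappa$ and reflects to no point of $\dot Y$. Choose $d$ so that all these conditions lie in $\mathbb P_d$ and all these names are $d$-names.

Given a certificate whose domain includes $d$, again take $h$ containing its witness. Then $e(p')\in h$ for some $p'$ in the antichain. By (C1) and Lemma 4.1, $V_\kappa\models\varphi((e\dot A)^h)$ in $V[h]$. The same is then true in $M$ and in every $j(\mathbb P_B)$-extension of $M$. By (2), $q$ forces that $\varphi(j(\dot A))$ reflects to the point $\kappa\in j(\dot Y)$. This contradicts $q\le j(p')$.

Finally suppose $k>n$. Choose $d$ and a $d$-name $\dot f$ for a list or regressive function such that $p$ forces every homogeneous subset of $\dot Y$ to be in $I_{k-2}$. Given a certificate whose domain includes $d$, take $\dot H$ from Lemma 6.2. Then $p\Vdash\dot H\in I_{k-2}$. If $k=1$, this contradicts Lemma 6.2(b). If $k\ge2$, it contradicts Lemma 6.2(a) and the induction hypothesis, since $k-2<N$. ∎

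## 7. The saturated ideal

**Theorem 7.1.** *Assume (∗). There is a rich set $B$ such that $\mathbb P_B$ forces $I_N$ to be proper and κ⁺-saturated.*

*Proof.* For each thread $x\in\Lambda$ with a white root, choose a thread $\pi(x)$ with the same root and greater level. Leave π undefined on the other threads. Taking $e$ to be the identity, no white chain is π-locked. So for every small closed $c$, the triple $(c,\mathrm{id},\pi|c)$ is a pattern satisfying (C1)–(C3) for $k=N$. All its black non-top nodes of rank at least $n$ are safe.

*Construction of $B$.* Enumerate Λ as $\langle x_\xi:\xi<\kappa^+\rangle$, with each coordinate occurring cofinally often. In $V$ we build a continuous increasing sequence of small closed sets $B_\xi$, and names $\dot q^\xi$ for a descending sequence of conditions. We maintain that $\dot q^\xi$ is forced to follow $(B_\xi,\mathrm{id},\pi|B_\xi)$, and that (C4) holds.

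Start with $B_0=\emptyset$ and the condition of height $\kappa+1$ with empty domain. At limits use Lemma 5.2. At stage ξ, let $x=x_\xi$. If $x\in B_\xi$ or $\mathrm{mem}(x)\not\subseteq B_\xi$, do nothing. Otherwise there are two cases.

- If $x$ is not a black top node, add it and extend $\dot q^\xi$ by Lemma 5.1.
- If $x$ is a black top node, choose a name $\dot q$ for an extension of $\dot q^\xi$ in $j(\mathbb P_{B_\xi})$ that decides "$\kappa\in j(\dot X_x)$". If $\mathbb P$ forces that the decision is negative, add $x$ and extend $\dot q$ by Lemma 5.1. Otherwise put $B_{\xi+1}=B_\xi$ and $\dot q^{\xi+1}=\dot q$.

The hypotheses of Lemma 5.1 hold because all black nodes involved are safe. The set $B=\bigcup_\xi B_\xi$ is rich, and each stage of the construction is an $N$-certificate.

*The ideal $J$.* Let $h$ be $\mathbb P$-generic, $g=h\cap\mathbb P_B$ and $W=V[g]$. Every $X\in P(\kappa)^W$ has a $c$-name $\dot X$ for some small closed $c\subseteq B$. This name is attached to a black top node with memory $c$. So from some stage on, $\dot q^\xi$ is forced to decide "$\kappa\in j(\dot X)$". Put $X\in\mathcal U$ if the decision is positive.

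Any Boolean relation among finitely many such sets is forced by some $p\in g$. By (1), $q^\xi\le j(p)$ for all large ξ. Hence $\mathcal U$ does not depend on the choice of names, and it is an ultrafilter on $P(\kappa)^W$. In $W$ define
$$J=\{X\subseteq\kappa:\ \Vdash_{\mathbb P/g}X\notin\dot{\mathcal U}\}.$$

This is a proper ideal. For each $X\notin J$, some condition of $\mathbb P/g$ forces $X\in\dot{\mathcal U}$. If $X\cap X'\in J$, the corresponding conditions are incompatible. Since $\mathbb P$ has the κ⁺-chain condition, so does $\mathbb P/g$ in $W$. Thus $J$ is κ⁺-saturated. It remains to show that $J=I_N$ in $W$.

*Proof that $J\subseteq I_N$.* Let $X\in J$. Choose a small closed $c\subseteq B$, a $c$-name $\dot X$ for $X$, and $p\in g\cap\mathbb P_c$ that forces $\dot X\in\dot J$ in $\mathbb P_B$. Let $\dot X'$ be a $c$-name whose value is that of $\dot X$ when $p$ is in the generic filter, and ∅ otherwise.

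Then $\mathbb P$ forces $\dot X'\notin\dot{\mathcal U}$. So a black top node with memory $c$ and name $\dot X'$ was added to $B$. Its target in $W$ is $X$. By Lemma 3.2(b), $X\in I_N$.

*Proof that $I_N\subseteq J$.* Suppose $Y\in I_N\setminus J$. Take a $c$-name $\dot Y$ for $Y$, with $c\subseteq B$ small and closed, and take $p\in g$ forcing $\dot Y\in I_N$. Since $Y\notin J$, some $r\le p$ in $\mathbb P$ forces $\dot Y\in\dot{\mathcal U}$.

For every large ξ, the ξ-th stage is then an $N$-certificate for $(p,\dot Y)$. Every small subset of $B$ is contained in some $B_\xi$. This contradicts Proposition 6.3. ∎

## 8. The subtle ideal

For the subtle ideal we use a simpler version of the forcing. The coordinates are black top nodes, with memories and names as before, and their threads. There are no chains, and the order is coordinatewise extension.

Replace (R1)–(R3) by the following requirements. They apply when $p_x|\delta$ is live and $\delta\in X^p_z$ is inaccessible, where $z=x$ if $x$ is a node and $z$ is the root of $x$ otherwise.

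**(S1)** If $x=z$, then $p_z(\delta)$ is a live string $t$ of length δ such that $t|\beta\ne p_z(\beta)$ for every inaccessible $\beta\in X_z^p\cap\delta$ with $t|\beta$ live.

**(S2)** If $x$ is a thread, then $p_x|\delta\ne p_z(\delta)$.

These requirements satisfy (M), and they apply only to live initial segments of inaccessible length. So Lemma 2.1 holds with the same proof.

Consider the inaccessible $\delta\in X_z$ for which $b_z|\delta$ is live. By (S1), none of the strings $b_z(\delta)$ for these δ is an initial segment of another. After coding strings as sets of ordinals, (F2) shows that $X_z$ is non-subtle in every $\mathbb P_D$-extension with $z\in D$.

Assume (∗) for this forcing. Run the construction of Section 7, skipping all threads. When a node $z$ is added, put at $j(z)$ the string $b_z$ with value ∅ at κ, padded to the current height. There is no requirement at κ, because $\kappa\notin j(\dot X_z)$ has been forced. The requirements below κ follow from (1) and (M), as before.

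The argument of Section 7 gives a proper κ⁺-saturated ideal $J$ in $W=V[g]$ that consists of non-subtle sets.

Conversely, let $Y\notin J$. Let $L\in W$ be a κ-list and $C\in W$ a club. Choose a $\mathbb P$-generic $h\supseteq g$ for which $Y\in\mathcal U$. For large ξ these three objects have $B_\xi$-names, and $q^\xi\Vdash\kappa\in j(\dot Y)\cap j(\dot C)$. Extend $q^\xi$ to $q\in j(\mathbb P_{B_\xi})$ deciding $j(\dot L)(\kappa)$ to be a set $A\subseteq\kappa$. Choose a small closed $a\supseteq B_\xi$ and an $a$-name $\dot A$ for $A$.

For each $x\in a\setminus B_\xi$, add to $q$ at $j(x)$ the string $b_x$, with the following value at κ, and then pad it.

- If $x$ is a thread, the value is ∅.
- If $x$ is a node, the value is $b_y$ for some thread $y\notin a$ of $x$.

Call the result $q'$. As in Lemma 5.1, only the requirements at κ need checking, and $X^{q'}_{j(z)}\cap\kappa\subseteq X_z$ for nodes $z\in a$. Requirement (S1) holds at κ because $b_y$ is live and obeys (S2) below κ. Requirement (S2) holds at κ because, for $x\in a$, the string $b_x$ is neither ∅ nor any $b_y$ with $y\notin a$.

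So $q'$ is a condition below $j(p)$ for every $p\in h\cap\mathbb P_a$. Let $\dot H$ be an $a$-name for $\{\delta\in Y\cap C:L(\delta)=A\cap\delta\}$. Then $q'\Vdash\kappa\in j(\dot H)$, so no $p\in h\cap\mathbb P_a$ forces a bound on $\dot H$. Hence $H$ is unbounded. Any two of its elements form a homogeneous pair for $L$ in $Y\cap C$, and this pair belongs to $W$.

Thus $Y$ is subtle in $W$, and $J$ is the subtle ideal of $W$.

## 9. Proof of Theorem 1

It remains to arrange (∗). This is a standard reverse Easton argument; see [6] for the lifting and closure facts used here.

Let $V_0\models\mathrm{GCH}$, and let $j:V_0\to M_0$ be the ultrapower by a normal measure on κ. Let $\mathbb E$ be the Easton-support iteration of length κ that is trivial except at stages α that are inaccessible in the current model. At such a stage it forces with the poset $\mathbb P$ defined at α, taken from Section 2 or Section 8 as appropriate.

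Let $G$ be $\mathbb E$-generic and put $V=V_0[G]$. By Lemma 2.1, each iterand above a cardinal λ has a dense $\lambda^+$-closed subset. So the tail of the iteration above λ is $\lambda^+$-strategically closed. The iteration has size κ and the κ-chain condition. Hence κ is inaccessible in $V$, and $2^\kappa=\kappa^+$ there.

The model $M_0[G]$ is closed under κ-sequences in $V$. It therefore computes the same $H(\kappa^+)$ and the same $\mathbb P$. Thus
$$j(\mathbb E)\cong\mathbb E*\dot{\mathbb P}*\dot{\mathbb E}_{\rm tail}.$$

Let $h$ be $\mathbb P$-generic over $V$. By the κ⁺-chain condition, $M_0[G][h]$ is closed under κ-sequences in $V[h]$. In $M_0[G][h]$, the tail is κ⁺-strategically closed and has at most $j(\kappa)$ maximal antichains. Since $|j(\kappa)|=\kappa^+$, we can build an $M_0[G][h]$-generic filter $G_{\rm tail}$ in $V[h]$. Then $j$ lifts to
$$j:V\to M=M_0[G][h][G_{\rm tail}],$$
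and $M$ is closed under κ-sequences in $V[h]$. This is (∗).

By Theorem 7.1 or Section 8, there is an extension $W=V[g]$ in which κ is inaccessible and $I(\kappa)$ is proper and κ⁺-saturated.

Finally, let $\alpha<\kappa$ be inaccessible in $W$. The forcing at stage α has a black top node with target α. By Lemma 3.2(b) or Section 8, $\alpha\in I(\alpha)$ after that stage. The later forcing does not change $V_{\alpha+1}$, so $I(\alpha)$ is improper in $W$. Hence κ is the least inaccessible cardinal for which the ideal is proper. ∎
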